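\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,booktabs,enumitem}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtcolorbox{mainprob}{fonttitle=\bfseries,arc=3mm,boxrule=0.8pt,title=Main problem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
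\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbf{f}}
\DeclareMathOperator{\RU}{U}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\FI}{fi}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Der}{Der}

\title{Lascar and Morley ranks of ODE models\\and how far apart they can be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take an algebraic ODE model of order $n$.
Model theory assigns two more dimensions to its generic solution, the \emph{Lascar rank} $\ell$ and the \emph{Morley rank} $r$, and $\ell \leqslant r \leqslant n$.
The two ranks agree for $n \leqslant 2$.
Hrushovski and Scanlon showed that they can differ, by examples with $n \geqslant 5$, and asked whether a theorem explains the gap.

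We determine all the triples $(n, \ell, r)$ that occur.
The only further restriction is that $\ell = 1$ and $r = n$ force $n = 1$.
Thus the ranks differ already in order three, and ordinary differentially closed fields have minimal types of every positive finite Morley rank.
The main tool is the splitting of relations with respect to generic inputs, which comes from the theory of observability.
We use it to describe all subsystems of a suitable control model, over any extension of the coefficient field.
A version with parameters in place of inputs realizes the extreme triples, including both cases of unequal ranks in order three, by autonomous systems.
\end{abstract}

\section{Introduction}

Take a system of algebraic differential equations
\begin{equation}\label{eq:model}
\Sigma = \left\{\begin{aligned}
&\bx' = \bF(\bx),\\
&\bx \in X,
\end{aligned}\right.
\end{equation}
where $X$ is an irreducible affine variety and the coefficients lie in an ordinary differential field of characteristic zero.
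The \emph{order} $n = \dim X$ counts the constants of integration.
Two finer invariants measure how rich $\Sigma$ is in subsystems.
The \emph{Lascar rank} $\RU(\Sigma)$ counts how many times the order of a generic solution can be lowered by enlarging the coefficient field.
The \emph{Morley rank} $\RM(\Sigma)$ also takes into account special subsystems which accumulate to $\Sigma$ without moving in a family.
One always has $\RU(\Sigma) \leqslant \RM(\Sigma) \leqslant n$.
Models of Lascar rank one are called \emph{minimal}, and those of Morley rank one \emph{strongly minimal}.
These notions are the model-theoretic forms of irreducibility of a differential equation (see~\cite{Marker,DF}).

Poizat asked whether the two ranks always coincide.
Hrushovski and Scanlon~\cite{HS} answered in the negative, using a family of abelian varieties whose special members have Manin kernels of larger rank than the generic one.
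Their examples have order at least five.
They recorded the observation of Marker and Pillay that the ranks agree in order two, and asked whether some theorem accounts for the gap.
Freitag and Moosa~\cite{FM} proved the equality in order two over arbitrary coefficient fields.

A type that comes from a family as in~\cite{HS} has Lascar rank at least two.
This leaves a more basic question: is every minimal type strongly minimal?
For several derivations, Kowalski~\cite{Kowalski} recently found a minimal type of Morley rank $\omega$, which has infinite order.
We know of no earlier counterexample of finite order, and hence of none for one derivation.

Our main result (Theorem~\ref{thm:main}) is the complete list of the possible values of the order and the two ranks.
It answers both questions.
There is no gap, and a minimal model of order $n \geqslant 2$ can have any Morley rank from $1$ to $n - 1$.
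The proof rests on two technical contributions.

The first one describes all subsystems of a control model with generic inputs (Theorem~\ref{thm:subsystems}).
We take the idea from the work of Demin, Pogudin, and Rackauckas on observability~\cite[Theorem~4.1 and Lemma~4.9]{DPR}, which extends a result of Wang and Sontag~\cite{WS}.
They show that an observable function splits into observable coefficients with respect to the inputs, because each differentiation brings in a new derivative of an input, and does so linearly.
Their statement concerns fields of functions of one generic solution.
We prove a version for ideals and apply it to many solutions at once, generic or not.
As a result, both ranks can be read off from a foliation that we are free to choose.
Generic coefficients have been used before to prove strong minimality~\cite{DF,Jaoui}.
Here we use them to destroy the unwanted subsystems while keeping a prescribed dense set of special ones.

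The second contribution is a supply of suitable foliations (Proposition~\ref{prop:elliptic}).
In every dimension $n \geqslant 3$ we give a vector field without rational first integrals such that a dense set of invariant subvarieties of codimension two is filled with algebraic trajectories.
For $n = 3$ this is a classical equation of Picard, related to Manin kernels~\cite{Manin}.
Bell, Launois, Le\'on S\'anchez, and Moosa~\cite{BLLM} used the same property of Manin kernels to refute the Poisson Dixmier--Moeglin equivalence.

Section~\ref{sec:prelim} recalls the ranks and states the problem and its answer.
Section~\ref{sec:informal} explains the construction on a small example, and Section~\ref{sec:formal} gives the proofs.
In Section~\ref{sec:autonomous} we replace the inputs with constant parameters.
Section~\ref{sec:examples} spells out the cases of order three and four.

\section{Preliminaries and problem statement}\label{sec:prelim}

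We work in a large saturated differentially closed field $\cU$ of characteristic zero with one derivation.
Its field of constants $\cC$ contains $\CC$.
Coefficient fields are small subfields of $\cU$.
For a polynomial $P$, we write $\delta P$ for the result of differentiating its coefficients.
Vector fields act on polynomials linearly over the coefficients.
We write $\trdeg(\ba/L)$ for the transcendence degree of $L(\ba)$ over $L$.

\begin{definition}[Models and subsystems]
A \emph{model} over a differential field $K$ is a system~\eqref{eq:model} in which $X \subseteq \Aff^N$ is a geometrically irreducible closed subvariety over $K$, the $f_i$ lie in $K[\bx]$, and the derivation
\[
D = \delta + \sum_i f_i \frac{\partial}{\partial x_i}
\]
preserves the ideal of $X$.
A \emph{subsystem} is an irreducible closed subvariety $Y \subseteq X$, defined over $\cU$, whose ideal is preserved by $D$.
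Equivalently, the solutions lying in $Y$ are Zariski dense in $Y$.
If $Y$ is defined over $L \supseteq K$, a solution $\ba \in Y$ is \emph{generic} over $L$ if $\trdeg(\ba/L) = \dim Y$.
\end{definition}

\begin{definition}[Ranks]\label{def:ranks}
Both ranks are nonnegative integers defined by recursion.
\begin{itemize}
\item For a solution $\ba$ and a differential field $L \supseteq K$, we have $\RU(\ba/L) \geqslant i + 1$ if there is a differential field $L_1 \supseteq L$ with $\trdeg(\ba/L_1) < \trdeg(\ba/L)$ and $\RU(\ba/L_1) \geqslant i$.
The Lascar rank $\RU(Y)$ of a subsystem is that of its generic solution over a field of definition.
\item For a subsystem $Y$, we have $\RM(Y) \geqslant i + 1$ if the union of the subsystems $Y_1 \subsetneq Y$ with $\RM(Y_1) \geqslant i$ is Zariski dense in $Y$.
\end{itemize}
The ranks of the model are those of the subsystem $X$.
\end{definition}

\begin{remark}[Relation to types]
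By quantifier elimination, subsystems correspond to the complete types over $\cU$ of solutions of $\Sigma$.
Definition~\ref{def:ranks} gives the usual ranks of these types: forking means a drop of the transcendence degree, and the Morley rank is the Cantor--Bendixson rank over $\cU$.
Every type of finite order over $\cU$ is interdefinable with the generic type of a model over a finitely generated differential field.
So our results are statements about all types of finite order.
See~\cite{Marker,Moosa} for this background.
\end{remark}

We will use the following standard facts~\cite{Marker}.
\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=*]
\item\label{F:ineq} $\RU(Y) \leqslant \RM(Y) \leqslant \dim Y$, and $\RU(Y) \geqslant 1$ if $\dim Y \geqslant 1$.
\item\label{F:add} Lascar rank is additive in towers of finite order. For a tuple of constants it equals the transcendence degree.
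\item\label{F:const} A differential field is linearly disjoint from $\cC$ over its own constants. The constants of an algebraic extension are algebraic over those of the base.
\end{enumerate}

\begin{notation}
Let $v_1, \ldots, v_m$ be vector fields on a variety defined over an algebraically closed field $C \subseteq \cC$.
A subvariety is \emph{invariant} if every $v_i$ preserves its ideal.
A \emph{first integral} of an irreducible invariant subvariety $Y$ is a rational function on $Y$ killed by every $v_i$.
We denote by $\FI(Y)$ the transcendence degree of the field of first integrals over $C$.
By~\ref{F:const}, it does not change when $C$ is enlarged.
\end{notation}

\begin{mainprob}
\begin{description}
\item[Given:] positive integers $n$, $\ell$, $r$
\item[Find:] a model of order $n$, Lascar rank $\ell$, and Morley rank $r$, or a proof that there is none
\end{description}
\end{mainprob}

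\begin{theorem}\label{thm:main}
A model of order $n \geqslant 1$, Lascar rank $\ell$, and Morley rank $r$ exists if and only if
\[
1 \leqslant \ell \leqslant r \leqslant n \qquad\text{and}\qquad (\ell, r) \neq (1, n) \text{ when } n \geqslant 2.
\]
\end{theorem}

\section{Informal description of solution}\label{sec:informal}

We illustrate the construction on the vector field
\begin{equation}\label{eq:running}
v = \frac{\partial}{\partial x} + \alpha \frac{y}{x} \frac{\partial}{\partial y}
\end{equation}
in the coordinates $\alpha, x, y$ with $xy \neq 0$.
Its trajectories are the curves $y = c x^\alpha$ with $\alpha$ and $c$ fixed.
They are algebraic exactly when $\alpha$ is rational.

\paragraph{Changing the clock.}
The model defined by $v$ has many subsystems that are not invariant under $v$, such as $x = t$, where $t' = 1$.
They exist because different solutions move along their trajectories in step.
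We keep the trajectories and change the speed:
\begin{equation}\label{eq:running_input}
\alpha' = 0, \qquad x' = A, \qquad y' = \alpha \frac{y}{x} A,
\end{equation}
where $A$ is a cubic polynomial in $\alpha, x^{\pm 1}, y^{\pm 1}$ whose coefficients are independent generic inputs.
Every invariant subvariety of $v$ is still a subsystem.

\paragraph{Removing the other subsystems.}
Suppose that several solutions of~\eqref{eq:running_input} satisfy an algebraic relation.
Its coefficients cannot involve the inputs, since differentiation would produce a higher derivative of an input with nothing to cancel it.
The derivative of the relation then splits into one relation for each input.
Taking Lie brackets, we find that the relation survives when we slide one solution along its trajectory and keep the others fixed.
A subsystem is determined by finitely many of its solutions, so every infinite subsystem is invariant under $v$.

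Now we can count.
The order of a generic solution drops when we fix $\alpha$, and after that it can only drop to zero.
So the Lascar rank is two.
On each of the surfaces $\alpha \in \ZZ$ we can also fix $y / x^\alpha$, so these surfaces have rank two.
They are dense, so the Morley rank is three.

\paragraph{Hiding the exponent.}
The model~\eqref{eq:running_input} is not minimal because $\alpha$ is a rational first integral.
To obtain a minimal model, we need the exponents to be transcendental functions of the state.
We use the two periods of a differential of the third kind on a varying elliptic curve.
They are constant along trajectories, and a trajectory is algebraic when both lie in $2\pi i\QQ$.
Monodromy prevents any function of them from being rational.

\section{Formal description of solution}\label{sec:formal}

\subsection{Splitting ideals with respect to inputs}

In this subsection, $C \subseteq \cC$ is algebraically closed and $\bu$ is a finite tuple of differentially independent elements of $\cU$, the \emph{inputs}.
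They remain differentially independent over any field of constants.
We set $K = C(\bu, \bu', \bu'', \ldots)$.
We fix polynomial vector fields $w_j$ over $C$ in variables $\bz$, one for each input, and put
\[
D = \delta + \sum_j u_j w_j.
\]

\begin{theorem}\label{thm:split}
\begin{enumerate}[label=(\alph*)]
\item[]
\item\label{split:ideal} An ideal $I \subseteq K[\bz]$ preserved by $D$ is generated by polynomials over $C$ and is preserved by every $w_j$.
\item\label{split:const} Let $Y$ be an irreducible variety over $C$ invariant under the $w_j$.
If $g \in K(Y)$ and $Dg = 0$, then $g \in C(Y)$ and $w_j(g) = 0$ for every $j$.
\end{enumerate}
\end{theorem}

The proof uses the observation behind~\cite[Lemma~4.9]{DPR}.
By the \emph{input order} of an element of $K$ or of $K(Y) = C(Y)(\bu, \bu', \ldots)$ we mean the largest $h$ such that it depends on some $u_j^{(h)}$.

\begin{lemma}\label{lem:separant}
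If $g$ has input order $h \geqslant 0$, then $Dg$ has input order $h + 1$.
\end{lemma}

\begin{proof}
We have $Dg = \sum_j u_j^{(h + 1)} \, \partial g / \partial u_j^{(h)} + Q$.
Neither $Q$ nor the partial derivatives involve $\bu^{(h + 1)}$, and one of the partial derivatives is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $G$ be the reduced Gr\"obner basis of $I$ for some monomial order, and let $\NF$ denote the normal form modulo $G$.
Every $g \in G$ is monic, so $\delta g$ contains only standard monomials and $\NF(\delta g) = \delta g$.
Since $Dg \in I$, we obtain
\begin{equation}\label{eq:nf}
\delta g = -\sum_j u_j \NF(w_j(g)).
\end{equation}
The coefficients of $\NF(w_j(g))$ lie in the field generated over $C$ by the coefficients of $G$.
Suppose that some coefficient of $G$ depends on the inputs, and let $h \geqslant 0$ be the largest input order among these coefficients.
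Then the right-hand side of~\eqref{eq:nf} has input order at most $h$ for every $g \in G$.
By Lemma~\ref{lem:separant}, the left-hand side has input order $h + 1$ for some $g$, a contradiction.
Hence $G \subseteq C[\bz]$.
Now $\delta g = 0$, and the $u_j$ are linearly independent over $C$, so~\eqref{eq:nf} gives $w_j(g) \in I$.
This proves~\ref{split:ideal}.

In~\ref{split:const}, Lemma~\ref{lem:separant} shows that $g \in C(Y)$.
Then $0 = Dg = \sum_j u_j w_j(g)$, and the $u_j$ are linearly independent over $C(Y)$.
\end{proof}

\begin{remark}\label{rem:descent}
Let $L$ be any differential field.
An ideal of $L[\bz]$ preserved by $\delta$ is generated by polynomials with constant coefficients.
Indeed, for $g$ in its reduced Gr\"obner basis we have $\delta g = \NF(\delta g) = 0$.
\end{remark}

\subsection{Describing all subsystems}

\begin{notation}[The control model of a foliation]\label{not:control}
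Let $X \subseteq \Aff^N$ be an irreducible closed subvariety over $C$, and let $\bv = (v_1, \ldots, v_m)$, $m \geqslant 1$, be vector fields on $X$.
We assume that for each $i$ some coordinate $\tau_i$ satisfies $v_i(\tau_i) = 1$.
In particular, no point is invariant.
We denote by $\Sigma(X, \bv)$ the model
\[
\bx' = \sum_{i = 1}^m \Bigl(\sum_{|\be| \leqslant 3} u_{i, \be}\, \bx^{\be}\Bigr) v_i(\bx), \qquad \bx \in X,
\]
over $K$, where the $u_{i, \be}$ are the inputs.
\end{notation}

\begin{theorem}\label{thm:subsystems}
\begin{enumerate}[label=(\alph*)]
\item[]
\item\label{sub:list} The subsystems of $\Sigma(X, \bv)$ of positive dimension are exactly the irreducible invariant subvarieties of $X$ defined over $\cC$.
\item\label{sub:rank} Each of them satisfies $\RU(Y) = \FI(Y) + 1$.
\end{enumerate}
\end{theorem}

The proof relies on the following lemma.
Its bracket identity is standard for Lie algebras of vector fields, and its interpolation step is familiar from the control of ensembles of points (cf.~\cite{AS}).

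\begin{lemma}\label{lem:slide}
Let $\ba_1, \ldots, \ba_s$ be pairwise distinct solutions of $\Sigma(X, \bv)$.
Then the ideal of $\ba_1$ over $K(\ba_2, \ldots, \ba_s)$ is preserved by every $v_i$.
\end{lemma}

\begin{proof}
Fix $v = v_i$ and $\tau = \tau_i$.
Let $I \subseteq K[X^s]$ be the ideal of $\ba = (\ba_1, \ldots, \ba_s)$.
Let $W$ be the space of all $f \in C[X]$ such that the vector field $fv$, acting diagonally on $X^s$, preserves $I$.
The tuple $\ba$ solves $s$ copies of the model with the same inputs.
We lift the vector fields to the ambient affine space and apply Theorem~\ref{thm:split}\ref{split:ideal}.
It shows that $W$ contains all monomials of degree at most three.

We claim that $W = C[X]$.
Since $[fv, gv] = \{f, g\} v$ with $\{f, g\} = f v(g) - g v(f)$, the space $W$ is closed under $\{\cdot, \cdot\}$.
From $v(\tau) = 1$ we get
\[
\{f, \tau g\} - \{\tau f, g\} = 2fg.
\]
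Suppose that $f, \tau f \in W$, and let $x_j$ be a coordinate.
Taking $g = x_j$ and $g = \tau x_j$, we find that $x_j f, \tau x_j f \in W$.
Starting from $f = 1$, we obtain all monomials.

Let $v^{[j]}$ denote $v$ acting on the $j$-th factor of $X^s$.
For $P \in I$ and $f \in C[X]$, the claim gives
\[
\sum_{j = 1}^s f(\ba_j)\, (v^{[j]} P)(\ba) = 0.
\]
By linearity, this holds for all $f \in \cU[X]$.
The points are distinct, so we can choose $f$ with $f(\ba_1) = 1$ and $f(\ba_j) = 0$ for $j > 1$.
Thus $v^{[1]}$ preserves $I$.
After clearing denominators, every element of the ideal in the statement has the form $P(\bx, \ba_2, \ldots, \ba_s)$ with $P \in I$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsystems}]
\ref{sub:list} The ideal of an invariant subvariety defined over $\cC$ is preserved by $\delta$ and by the $v_i$, and hence by $D$.

Conversely, let $Y$ be a subsystem of positive dimension.
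Its ideal is the ideal of the set of its solutions, so it is defined over the field generated by their coordinates.
As the ideal is finitely generated, $Y$ is defined over $L = K(\ba_2, \ldots, \ba_s)$ for some distinct solutions $\ba_2, \ldots, \ba_s \in Y$.
Let $\ba_1 \in Y$ be a solution generic over $L$.
It differs from the others because $\dim Y > 0$.
By Lemma~\ref{lem:slide}, the ideal of $Y$ over $L$ is preserved by the $v_i$.
It is also preserved by $D$, and hence by $\delta$.
By Remark~\ref{rem:descent}, $Y$ is defined over $\cC$.

\ref{sub:rank} We enlarge $C$ so that $Y$ is defined over $C$.
Let $\ba \in Y$ be a solution generic over $K$, and let $C_1$ be the field of constants of $K(\ba)$.
By Theorem~\ref{thm:split}\ref{split:const}, $C_1$ consists of the values at $\ba$ of the first integrals of $Y$.
So $K C_1$ has transcendence degree $\FI(Y)$ over $K$.
By~\ref{F:add}, it remains to show that $\RU(\ba / K C_1) = 1$.

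The $v_i$ do not vanish on $Y$, so $\FI(Y) < \dim Y$ and $\ba$ is not algebraic over $K C_1$.
Let $L \supseteq K C_1$ be an algebraically closed differential field over which $\ba$ is not algebraic.
The Zariski closure $Y_1$ of $\ba$ over $L$ is a subsystem of positive dimension.
By~\ref{sub:list}, it is defined over $\cC$.
Therefore
\[
\trdeg(\ba / L) = \dim Y_1 \geqslant \trdeg(\ba / K\cC) = \trdeg(\ba / K C_1),
\]
where the last equality follows from~\ref{F:const}.
Thus the transcendence degree of $\ba$ over $K C_1$ can only drop to zero.
\end{proof}

\begin{corollary}[Raising the order]\label{cor:pad}
Replace $X$ with $X \times \Aff^s$ and append the $s$ coordinate vector fields of $\Aff^s$ to $\bv$.
Then the order of $\Sigma(X, \bv)$ grows by $s$, and its two ranks do not change.
\end{corollary}

\begin{proof}
The invariant subvarieties of $X \times \Aff^s$ are the products $Y \times \Aff^s$ with $Y$ invariant, and $\FI(Y \times \Aff^s) = \FI(Y)$.
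This settles the Lascar rank.
All these subsystems have Morley rank at least one.
For $i \geqslant 1$, the condition $\RM \geqslant i + 1$ refers only to subsystems of positive dimension.
So $\RM(Y \times \Aff^s) = \RM(Y)$ by induction.
\end{proof}

\subsection{Where the two ranks constrain each other}

The restriction in Theorem~\ref{thm:main} comes from the argument used for order two in~\cite{FM}.
It relies on the following case of the Jouanolou--Hrushovski theorem, proved in this generality by Freitag and Moosa~\cite{FM}.
\emph{Let $\ba$ be a generic solution of a model over a finitely generated differential field $F$.
If all constants of $F(\ba)$ are algebraic over $F$, then only finitely many subsystems of codimension one are defined over the algebraic closure of $F$.}

\begin{proposition}\label{prop:obstruction}
A minimal model of order $n \geqslant 2$ has Morley rank at most $n - 1$.
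\end{proposition}

\begin{proof}
We may assume that the coefficient field $F$ is finitely generated.
Let $\ba$ be a generic solution.
Adjoining to $F$ a transcendental constant of $F(\ba)$ would lower the transcendence degree of $\ba$ to $n - 1 \geqslant 1$.
By minimality, there is no such constant.

Let $Y$ be a subsystem of codimension one, defined over $L \supseteq F$, and let $\bb \in Y$ be a solution generic over $L$.
If $\trdeg(\bb / F) = n$, then $\bb$ is a generic solution of the model and $\RU(\bb / F) \geqslant 2$, which is excluded.
So $\trdeg(\bb / F) = n - 1$, and $Y$ is defined over the algebraic closure of $F$.
Hence there are finitely many subsystems of codimension one.
By~\ref{F:ineq}, all other proper subsystems have Morley rank at most $n - 2$.
\end{proof}

\subsection{Foliations with many algebraic trajectories}

We need two families of vector fields.
For both, we use a case of the Kolchin--Ostrowski theorem.

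\begin{lemma}\label{lem:exp}
Let $v$ be a derivation of a field $F$ of characteristic zero.
Extend it to the field of rational functions $F(z_1, \ldots, z_k)$ by $v(z_j) = \theta_j z_j$, where $\theta_j \in F$.
If $v$ kills an element outside $F$, then $\sum_j n_j \theta_j = v(h)/h$ for some nonzero $\bn \in \ZZ^k$ and some $h \in F^*$.
\end{lemma}

\begin{proof}
Write the element as $P/Q$ with coprime polynomials $P, Q$.
Then $P$ divides $v(P)$, and $v$ does not raise degrees.
So $v(P) = \beta P$ and $v(Q) = \beta Q$ for some $\beta \in F$.
Every term $h \bz^{\bn}$ of $P$ or $Q$ then satisfies $v(h)/h + \sum_j n_j \theta_j = \beta$.
Two different exponents $\bn$ occur, and we subtract the corresponding equalities.
\end{proof}

\begin{proposition}\label{prop:toric}
Let $2 \leqslant \ell \leqslant r$ and $q = r - \ell$.
On the $r$-dimensional variety $X$ with coordinates $\alpha_1, \ldots, \alpha_{\ell - 1}$ and invertible coordinates $x_0, \ldots, x_q$, consider
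\[
v = \frac{1}{x_0} \sum_{j = 0}^q \alpha_1^j \, x_j \frac{\partial}{\partial x_j}.
\]
Then the first integrals of $X$ are the functions of the $\alpha_i$, so $\FI(X) = \ell - 1$.
For each $m \in \ZZ$, the hypersurface $Y_m = \{\alpha_1 = m\}$ is invariant and $\FI(Y_m) = r - 2$.
\end{proposition}

\begin{proof}
The powers of $\alpha_1$ are linearly independent over $\ZZ$.
The first claim follows from Lemma~\ref{lem:exp} applied to $x_0 v$ and $F = \CC(\alpha_1, \ldots, \alpha_{\ell - 1})$.
On $Y_m$ we have the independent first integrals $\alpha_2, \ldots, \alpha_{\ell - 1}$ and $x_j / x_0^{m^j}$ for $1 \leqslant j \leqslant q$.
Their number is $r - 2 = \dim Y_m - 1$, the largest possible.
\end{proof}

\begin{notation}[The elliptic family]\label{not:elliptic}
Let $f(\xi) = \xi(\xi - 1)(\xi - \lambda)$, and let $E_\lambda$ be the curve $\eta^2 = f(\xi)$ with origin $O$ at infinity.
Let $P = (x, y)$ be a point of $E_\lambda$, and let $b$ be one more coordinate.
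We put
\[
\kappa = \frac{b(x - \lambda) - y}{\lambda(\lambda - 1)}, \qquad
\Omega = \frac{1}{\eta}\Bigl(\frac{y}{\xi - x} + b\Bigr), \qquad
\Theta = \frac{\kappa\, \xi(\xi - 1)}{(\xi - x)\,\eta},
\]
and define a vector field by
\begin{equation}\label{eq:picard}
v(\lambda) = 1, \qquad v(x) = -\frac{\kappa y}{x - \lambda}, \qquad v(y) = -\frac{\kappa f_\xi(x) + y}{2(x - \lambda)}, \qquad v(b) = -\frac{\kappa}{2}.
\end{equation}
Here $f_\xi = \partial f / \partial \xi$, and the formula for $v(y)$ is forced by $y^2 = f(x)$.

Next, fix $k \geqslant 0$ and numbers $c_1, \ldots, c_k \in \CC$ algebraically independent over $\QQ$.
We add coordinates $\eta_j$ with $\eta_j^2 = f(c_j)$, and coordinates $z_j$ with
\[
v(z_j) = \Theta_j z_j, \qquad \text{where } \Theta_j = \Theta(c_j, \eta_j).
\]
Let $X_k$ be the affine variety with coordinates $\lambda, x, y, b, \eta_j, z_j$ and the inverse of $\lambda(\lambda - 1)\, y \prod_j \eta_j (x - c_j) z_j$.
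It is smooth and irreducible of dimension $k + 3$, and $v$ is regular on it.
\end{notation}

\begin{proposition}\label{prop:elliptic}
We have $\FI(X_k) = 0$.
The union of the irreducible invariant subvarieties $Y \subset X_k$ with $\dim Y = k + 1$ and $\FI(Y) = k$ is Zariski dense.
\end{proposition}

We prove this in three lemmas and a final argument.
The first lemma says that $v$ preserves the periods of the differential $\Omega\, d\xi$.

\begin{lemma}\label{lem:closed}
Extend $v$ by $v(\xi) = 0$, so that $v(\eta) = -\eta / (2(\xi - \lambda))$.
Then $v(\Omega) = \partial \Theta / \partial \xi$.
\end{lemma}

\begin{proof}
Let $p(\xi) = \xi(\xi - 1)$.
After multiplication by $\eta$, the two sides become
\begin{gather*}
\frac{y\, v(x)}{(\xi - x)^2} + \frac{v(y)}{\xi - x} + v(b) + \frac{1}{2(\xi - \lambda)}\Bigl(\frac{y}{\xi - x} + b\Bigr),\\
\kappa \Bigl(\frac{p_\xi(\xi)}{2(\xi - x)} - \frac{p(\xi)}{(\xi - x)^2} - \frac{p(\xi)}{2(\xi - x)(\xi - \lambda)}\Bigr).
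\end{gather*}
Using $y^2 = p(x)(x - \lambda)$ and~\eqref{eq:picard}, we see that both have the partial fraction expansion
\[
-\frac{\kappa}{2} - \frac{\kappa\, p(x)}{(\xi - x)^2} - \frac{\kappa f_\xi(x)}{2(x - \lambda)} \cdot \frac{1}{\xi - x} + \frac{\kappa\, p(\lambda)}{2(x - \lambda)} \cdot \frac{1}{\xi - \lambda}. \qedhere
\]
\end{proof}

The next lemma is classical.
We include a proof by Ziglin's method of initial forms~\cite{Ziglin}.

\begin{lemma}\label{lem:picard}
The only elements of $\CC(\lambda, x, y, b)$ killed by $v$ are the complex numbers.
\end{lemma}

\begin{proof}
We expand along the curve $x = y = b = 0$, which lies outside $X_0$.
Its local ring is regular with residue field $\CC(\lambda)$ and parameters $y, b$, and $x$ vanishes to order two.
The field $v$ preserves this ring and its maximal ideal.
On the associated graded ring $\CC(\lambda)[y, b]$ it induces the derivation
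\[
v_0(\lambda) = 1, \qquad v_0(b) = \frac{\lambda b + y}{2\lambda(\lambda - 1)}, \qquad v_0(y) = \frac{y}{2\lambda} - v_0(b).
\]
Put $y = \lambda w$.
This linear system becomes $b = -2\lambda(\lambda - 1) w_\lambda - \lambda w$ together with Legendre's equation
\[
\lambda(\lambda - 1) w_{\lambda\lambda} + (2\lambda - 1) w_\lambda + \tfrac{1}{4} w = 0.
\]
Its monodromy group is conjugate to a subgroup of finite index in $\mathrm{SL}_2(\ZZ)$, so it has no finite orbit on the projective line.

Suppose that $v(g) = 0$ and $g \notin \CC$.
Let $g_0$ be the quotient of the initial forms of a numerator and a denominator of $g$.
Then $v_0(g_0) = 0$.
If $g_0 \in \CC$, we replace $g$ with $g - g_0$, and the new $g_0$ has positive degree.
So we may assume that $g_0 \notin \CC$, and then $g_0 \notin \CC(\lambda)$.
For a general value of $\lambda$, the function $g_0$ is a nonconstant homogeneous rational function of $y, b$ invariant under monodromy.
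Its zeros and poles form a nonempty finite invariant set of lines, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nofi}
We have $\FI(X_k) = 0$.
\end{lemma}

\begin{proof}
Let $F = \CC(\lambda, x, y, b, \eta_1, \ldots, \eta_k)$.
By Lemma~\ref{lem:picard} and~\ref{F:const}, the kernel of $v$ on $F$ is $\CC$.
If the claim fails, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:logder}
\sum_j n_j \Theta_j = v(h)/h
\end{equation}
with $h \in F^*$ and, say, $n_1 \neq 0$.
Complete $c_1, \ldots, c_k$ to a transcendence basis of $\CC$ over $\QQ$.
Adding $\lambda, x, b$ gives a transcendence basis of $F$.
Let $\partial$ and $\partial_b$ be the partial derivatives with respect to $c_1$ and $b$ in this basis.
They commute with each other.
Moreover, $\partial$ commutes with $v$ because~\eqref{eq:picard} has rational coefficients.

Put $\Omega_1 = \Omega(c_1, \eta_1)$.
Lemma~\ref{lem:closed} gives $\partial \Theta_1 = v(\Omega_1)$, and $\partial \Theta_j = 0$ for $j > 1$.
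Applying $\partial$ to~\eqref{eq:logder}, we find that $n_1 \Omega_1 - \partial h / h$ is killed by $v$, so it lies in $\CC$.
Applying $\partial_b$ to this element, we get
\[
n_1 / \eta_1 = \partial (\partial_b h / h).
\]
Let $M$ be the field generated by the elements of the basis other than $c_1$.
The last equality says that the differential $dc_1 / \eta_1$ of the elliptic function field $M(c_1, \eta_1)$ over $M$ becomes exact in a finite extension.
Taking the trace, we see that it is exact.
This is impossible for a nonzero regular differential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}]
It remains to find the subvarieties.
The differential $\Omega\, d\xi$ on $E_\lambda$ has simple poles at $P$ and $-P$ with residues $1$ and $-1$, and no other poles.
Near a point of $X_k(\CC)$, choose a canonical basis of cycles avoiding $\pm P$ and the branch points.
Let $\Pi_1, \Pi_2$ be the periods of $\Omega\, d\xi$, and let $\varpi_1, \varpi_2$ be those of $d\xi / \eta$.
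Lemma~\ref{lem:closed} gives $v(\Pi_1) = v(\Pi_2) = 0$.

The reciprocity law for differentials of the first and third kind~\cite[Chapter~2, \S2]{GH} reads
\[
\varpi_1 \Pi_2 - \varpi_2 \Pi_1 = \pm 2\pi i \int_{-P}^{P} \frac{d\xi}{\eta}.
\]
Since $\partial \Pi_j / \partial b = \varpi_j$, the Jacobian of $(\Pi_1, \Pi_2)$ with respect to $(b, x)$ is the $x$-derivative of the left-hand side.
It equals $\pm 4\pi i / y \neq 0$.
So $\lambda, \Pi_1, \Pi_2, z_1, \ldots, z_k$ are local analytic coordinates on $X_k$.
The numbers $\varpi_1, \varpi_2$ are linearly independent over $\mathbb{R}$, so we can choose $b$ at our point to make both $\Pi_j$ purely imaginary.
A holomorphic function vanishing at all nearby points with $\Pi_1, \Pi_2 \in 2\pi i \QQ$ then vanishes identically.
Hence such points are Zariski dense in $X_k$.

Take one of them, and choose $N \geqslant 1$ with $N\Pi_1, N\Pi_2 \in 2\pi i\ZZ$.
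This condition persists along the trajectory through the point, which we parametrize by $\lambda$.
For each $\lambda$, the function
\[
\phi = \exp \Bigl( N \int_O \Omega\, d\xi \Bigr)
\]
is therefore rational on $E_\lambda$.
It has divisor $N(P) - N(-P)$, and $\phi(O) = 1$.
Thus $2NP = O$, so $x$ and $y$ are algebraic functions of $\lambda$.
By the formula for $v(x)$, so are $\kappa$ and $b$.
The function $\phi$ is determined by its divisor and its value at $O$, so $\phi_j = \phi(c_j, \eta_j)$ is algebraic in $\lambda$ as well.
Since $\Theta$ vanishes at $O$, Lemma~\ref{lem:closed} gives
\[
\frac{d}{d\lambda} \log \phi_j = N \int_O^{(c_j, \eta_j)} \frac{\partial \Theta}{\partial \xi}\, d\xi = N \Theta_j.
\]

Let $Y$ be the subvariety on which $(\lambda, x, y, b, \eta_1, \ldots, \eta_k)$ runs over the algebraic curve just found and the $z_j$ are arbitrary.
It is irreducible and invariant, has dimension $k + 1$, and contains the chosen point.
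The $k$ functions $z_j^N / \phi_j$ are algebraically independent, algebraic over $\CC(Y)$, and killed by $v$.
By~\ref{F:const}, $\FI(Y) = k$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by~\ref{F:ineq} and Proposition~\ref{prop:obstruction}.
For sufficiency, Corollary~\ref{cor:pad} reduces us to the least admissible $n$ for each pair $(\ell, r)$.
We take $C = \CC$ and compute Lascar ranks by Theorem~\ref{thm:subsystems}.

\emph{Case $\ell = r = 1$, $n = 1$.}
Take $X = \Aff^1$ and $v = \partial / \partial x$.

\emph{Case $2 \leqslant \ell \leqslant r$, $n = r$.}
Take $X$ and $v$ from Proposition~\ref{prop:toric}.
We have $v(x_0) = 1$, so $\Sigma(X, v)$ is defined, and $\RU(X) = \ell$.
The subsystems $Y_m$ have a dense union and satisfy $\RM(Y_m) \geqslant \RU(Y_m) = r - 1$.
Hence $\RM(X) \geqslant r$, and equality holds by~\ref{F:ineq}.

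\emph{Case $\ell = 1$, $r \geqslant 2$, $n = r + 1$.}
Take $X = X_{r - 2}$ and $v$ from Notation~\ref{not:elliptic}, where $v(\lambda) = 1$.
By Proposition~\ref{prop:elliptic}, we have $\RU(X) = 1$, and the proper subsystems of Lascar rank $r - 1$ have a dense union.
Hence $\RM(X) \geqslant r$, and equality holds by Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{remark}[Geometry of the minimal models]
In the minimal models above, any pairwise distinct generic solutions are algebraically independent over $K$.
Indeed, by Lemma~\ref{lem:slide} none of them is algebraic over the others, so by minimality each is generic over the others.
Thus these minimal types are geometrically trivial.
\end{remark}

\section{Autonomous models}\label{sec:autonomous}

The models of Section~\ref{sec:formal} have nonconstant coefficients.
We now realize the largest possible Morley rank, for each order and Lascar rank, with constant coefficients.
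Instead of splitting with respect to the inputs, we differentiate with respect to the parameters.
The new clock is a sum of logarithms, as in Rosenlicht's equations of order one~\cite{Ros74}.

\begin{theorem}\label{thm:autonomous}
Let $C_0 \subseteq \cC$ be algebraically closed.
Let $v$ be a vector field on an irreducible affine variety $X$ over $C_0$ with $\dim X = d \geqslant 1$ and $\FI(X) = 0$.
Let $x_1, \ldots, x_d \in C_0[X]$ be algebraically independent.
For constants $\mu_{il}$ algebraically independent over $C_0$, put
\[
B = \sum_{i = 1}^d \sum_{l = 1}^{3d} \mu_{il} \frac{v(x_i)}{x_i - l}.
\]
Then the model $\bx' = v(\bx) / B(\bx)$, on the open set where all $x_i - l$ and $B$ are nonzero, is minimal.
\end{theorem}

We use two published results.
\begin{enumerate}[label=\textbf{(R\arabic*)},leftmargin=*]
\item\label{R:FJM} (Freitag, Jaoui, and Moosa~\cite{FJM}.)
If a model of order $d$ over a field of constants $C$ is not minimal, it has generic solutions $\ba_1, \ba_2$ with $0 < \trdeg(\ba_1 / C(\ba_2)) < d$.
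\item\label{R:Ax} (Ax~\cite{Ax}, Rosenlicht~\cite{Ros76}.)
Let $F \subseteq M$ be fields of characteristic zero, and let $\gamma_1, \ldots, \gamma_s \in F$ be linearly independent over $\QQ$.
If $df + \sum_j \gamma_j\, dG_j / G_j = 0$ in $\Omega_{M/F}$, where $f \in M$ and $G_j \in M^*$, then every $G_j$ is algebraic over $F$.
\end{enumerate}
Recall also that, for a connection on an $s$-dimensional space over a differential field, the horizontal vectors form a space of dimension at most $s$ over the constants.

\begin{proof}[Proof of Theorem~\ref{thm:autonomous}]
Let $C$ be the algebraic closure of $C_0(\mu_{il})$, and let $w = v / B$.
We index the pairs $(i, l)$ by $j \in \{1, \ldots, J\}$ and write $h_j = x_i - l$.
Then
\begin{equation}\label{eq:dmu}
\frac{\partial w}{\partial \mu_j} = -\frac{w(h_j)}{h_j}\, w.
\end{equation}
Suppose that the model is not minimal, and take $\ba = (\ba_1, \ba_2)$ from~\ref{R:FJM}.
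Let $M = C(\ba)$, let $C_M$ be its field of constants, and put $g_j = h_j(\ba_1) / h_j(\ba_2)$.

\emph{Step 1: the normal space.}
Let $R$ be the local ring of $X \times X$ over $C$ at the ideal of $\ba$.
Its residue field is $M$.
The space $T = \Der_C(R, M)$ has dimension $2d$ over $M$, and its subspace $T_0 = \Der_C(M)$ has dimension greater than $d$.
Let $w_1, w_2$ be the copies of $w$ on the two factors, and let $W = w_1 + w_2$.
The formula
\[
(\nabla \xi)(f) = (\xi(f))' - \xi(W f)
\]
defines a connection on $T$ that preserves $T_0$.
So it acts on $\mathcal{N} = T / T_0$, and $\dim \mathcal{N} \leqslant d - 1$.
Let $\nu \in \mathcal{N}$ be the class of $w_1$ evaluated at $\ba$.
Since $[W, w_1] = 0$, we have $\nabla \nu = 0$.
The value of $W$ at $\ba$ is the derivation of $M$, so the class of $w_2$ is $-\nu$.

We claim that $\nu \neq 0$.
Otherwise $w_1$ preserves the ideal of $\ba$.
Then the ideal of $\ba_1$ over $C(\ba_2)$ is preserved by $w$ and by $\delta + w$, and hence by $\delta$.
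By Remark~\ref{rem:descent}, it is generated over the constants of $C(\ba_2)$.
These constants form $C$, because $\FI(X) = 0$.
Hence $\ba_1$ is generic over $C(\ba_2)$, a contradiction.

\emph{Step 2: differentiating with respect to the parameters.}
Extend $\partial / \partial \mu_j$ from $C$ to a derivation $\partial_j$ of $M$.
Let $\xi_j \in T$ be the $C$-derivation with $\xi_j(f) = \partial_j(f(\ba))$ for $f \in C_0[X \times X]$.
For such $f$,
\[
\bigl(\partial_j (f(\ba))\bigr)' - \partial_j \bigl(f(\ba)'\bigr) = (\nabla \xi_j)(f) - \Bigl(\frac{\partial W}{\partial \mu_j} f\Bigr)(\ba).
\]
The commutator on the left is a derivation of $M$ vanishing on $C$, so it lies in $T_0$.
By~\eqref{eq:dmu}, in $\mathcal{N}$ we have
\begin{equation}\label{eq:nabla}
\nabla \xi_j = -\frac{g_j'}{g_j}\, \nu.
\end{equation}

\emph{Step 3: multiplicative relations.}
By~\eqref{eq:nabla}, the classes of the $\xi_j$ in $\mathcal{N} / M\nu$ are horizontal.
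So the vectors $\be \in C_M^J$ for which $\sum_j e_j \xi_j \in M\nu$ form a subspace of codimension at most $d - 2$.
For such $\be$, write $\sum_j e_j \xi_j = f_{\be}\, \nu$, where $f_{\be} \in M$ depends linearly on $\be$.
Applying $\nabla$, we get $f_{\be}' + \sum_j e_j g_j' / g_j = 0$.
Therefore the form
\[
d f_{\be} + \sum_j e_j \frac{d g_j}{g_j} \in \Omega_{M / C_M}
\]
is horizontal for the Lie derivative along the derivation of $M$.
Since $\dim \Omega_{M / C_M} \leqslant 2d - 1$, this form vanishes for $\be$ in a subspace $V \subseteq C_M^J$ of codimension at most $3d - 3$.

Let $\Lambda = \{\bn \in \ZZ^J \mid \prod_j g_j^{n_j} \in C_M\}$.
Write $\be \in V$ as a combination of integer vectors with $\QQ$-linearly independent coefficients.
By~\ref{R:Ax}, these integer vectors lie in $\Lambda$.
So the span of $\Lambda$ contains $V$, and $\Lambda$ has corank at most $3d - 3$.

\emph{Step 4: conclusion.}
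Fix $i$, and put $\rho = x_i(\ba_1)$ and $\sigma = x_i(\ba_2)$.
The lattice $\Lambda$ contains two independent vectors supported on the $3d$ indices $(i, l)$.
Let $R_1, R_2$ be the corresponding products of powers of $t - l$, where $t$ is a variable, and let $S_1, S_2 \in \QQ(t)$ be their logarithmic derivatives.
The quotients $R_1(\rho) / R_1(\sigma)$ and $R_2(\rho) / R_2(\sigma)$ are constants, so
\[
S_1(\rho) \rho' = S_1(\sigma) \sigma', \qquad S_2(\rho) \rho' = S_2(\sigma) \sigma'.
\]
We have $\rho' \neq 0$ because $x_i$ is not a first integral.
Hence $S_1 / S_2$ takes the same value at $\rho$ and $\sigma$.
This function is nonconstant because the two vectors are independent.
So $\rho$ is algebraic over $\QQ(\sigma)$.
As this holds for every $i$, the solution $\ba_1$ is algebraic over $C(\ba_2)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:autonomous}
The triples $(n, 1, n - 1)$ with $n \geqslant 3$, and the triples $(n, \ell, n)$ with $2 \leqslant \ell \leqslant n$, are realized by models with constant coefficients.
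\end{corollary}

\begin{proof}
Dividing $v$ by $B$ changes neither the first integrals nor the invariant subvarieties that meet the domain of the model.
An invariant subvariety $Y$ with $\FI(Y) = \dim Y - 1$ has Lascar rank $\dim Y$, by~\ref{F:ineq} and~\ref{F:add}.

For the first family, apply Theorem~\ref{thm:autonomous} to $X_{n - 3}$.
The resulting model is minimal.
Its Morley rank is at least $n - 1$ by Proposition~\ref{prop:elliptic}, and at most $n - 1$ by Proposition~\ref{prop:obstruction}.

For the second family, take $v$ from Proposition~\ref{prop:toric} with $r = n$, and form $B$ from the $q + 1$ coordinates $x_0, \ldots, x_q$.
For a generic solution, the $\alpha_i$ are constants algebraically independent over the field generated by the parameters.
We apply Theorem~\ref{thm:autonomous} to the fiber, over the algebraic closure $C_0$ of $\CC(\alpha_1, \ldots, \alpha_{\ell - 1})$.
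By~\ref{F:add}, the Lascar rank of the model is $(\ell - 1) + 1$.
The hypersurfaces $Y_m$ show that its Morley rank is $n$.
\end{proof}

We do not know whether every triple in Theorem~\ref{thm:main} can be realized with constant coefficients.

\section{Examples}\label{sec:examples}

We finish with the orders that lie in the gap left by~\cite{HS}.

\begin{example}[A minimal model that is not strongly minimal]
On the threefold $y^2 = x(x - 1)(x - \lambda)$ with the additional coordinate $b$, consider
\[
\lambda' = \frac{1}{B}, \qquad x' = -\frac{\kappa y}{(x - \lambda) B}, \qquad b' = -\frac{\kappa}{2B},
\]
where $\kappa$ is as in Notation~\ref{not:elliptic} and
\[
B = \sum_{l = 1}^{9} \Bigl( \frac{\mu_{1l}}{\lambda - l} - \frac{\mu_{2l}\, \kappa y}{(x - \lambda)(x - l)} - \frac{\mu_{3l}\, \kappa}{2(b - l)} \Bigr).
\]
For algebraically independent constants $\mu_{il}$, this autonomous model of order three has Lascar rank one and Morley rank two.
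The subsystems responsible for the difference are the curves along which $(x, y)$ is a torsion point of $E_\lambda$.
With $B = 1$ the model would not be minimal, since $\lambda$ would satisfy an equation of its own.
\end{example}

\begin{example}[Orders three and four]
Table~\ref{tab:small} lists all the cases with $n \leqslant 4$ in which the ranks differ.
Its second row is the running example~\eqref{eq:running}.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{ccc|l|c}
\toprule
Order & Lascar rank & Morley rank & Foliation & Covered by Corollary~\ref{cor:autonomous} \\
\midrule
3 & 1 & 2 & $X_0$ & yes \\
3 & 2 & 3 & Proposition~\ref{prop:toric} & yes \\
\midrule
4 & 1 & 2 & $X_0 \times \Aff^1$ & no \\
4 & 1 & 3 & $X_1$ & yes \\
4 & 2 & 3 & Proposition~\ref{prop:toric}, times $\Aff^1$ & no \\
4 & 2 & 4 & Proposition~\ref{prop:toric} & yes \\
4 & 3 & 4 & Proposition~\ref{prop:toric} & yes \\
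\bottomrule
\end{tabular}
\caption{Unequal ranks in order at most four}
\label{tab:small}
\end{table}

\end{document}
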